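# Optimal separation of position and depth noise from intrinsic fluctuations of ultracold atoms in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-of-flight images mix the fluctuations of a quantum gas with shot-to-shot noise of the apparatus. We show that position and lattice-depth noise can be removed from quasimomentum correlation functions of every order, for any state of $N$ atoms in the lowest band of a one-dimensional lattice. The noise may have an unknown distribution and may be correlated with the state. With atom-resolved detection, the remaining bias is exponentially small in $N$. For bosons, the optimal number of shots for a correlator of total harmonic $R$ is $\exp[(1+o(1))\pi^2\chi R^2/N]$ when $\sqrt N\ll |R|\ll N$, where $\chi$ is set by the inverse quantum metric of the band. A bounded number of shots suffices when $R=O(\sqrt N)$. By contrast, any fixed rule that cleans the images one by one makes an error at the level of atom shot noise. We also give a version for absorption images.

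## 1. Introduction

Fluctuations in time-of-flight (TOF) images carry information that is missing from the mean density. They reveal order in optical lattices (OLs) [1,2] and pairs of atoms with opposite momenta [3]. These signals are weak: the intrinsic variance of a normalized one-body observable is typically of order $1/N$. Technical noise must therefore be removed from second moments with an error well below $1/N$.

Cao et al. [4], following earlier uses of principal component analysis (PCA) [5,6], attributed the leading noise patterns of a condensate in a one-dimensional OL to atom number, position, peak width and thermal fraction. They reduced the first two by normalizing and recentering each image. They gave no bound on the resulting error, and one of their components mixes a displacement of the image with a phase gradient across the lattice. Normalization can itself create fluctuations [7], and recentering can be too imprecise to resolve a correlation peak [3]. Saalfrank et al. [8] recently corrected correlation functions of all orders for jitter by deconvolution. This requires jitter that is independent of the signal, with a known or measurable distribution.

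Our starting point is the redundancy between Brillouin zones. The factorization of TOF signals into an envelope and a periodic part is standard [1,9], and has been used to transfer data between zones [10]. We use its $N$-body form: given all quasimomenta, the diffraction orders of the atoms are independent, with probabilities that do not depend on the state. Each image thus contains its own position reference.

Errors in that reference do not average out over shots, which is an instance of the incidental parameter problem [11]. We borrow the idea of cancelling them order by order on split samples from work on higher-order orthogonal estimating equations [12,13]. Exponentially decaying bias is also known for panel data under regularity conditions [14]. Here we must in addition control the variance, with its sharp constant, for a target that oscillates faster as $N$ grows. To our knowledge, the resulting state-independent correction of TOF correlations and its optimal cost are new.

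Section 2 defines the model and Sec. 3 gives the protocol. Section 4 identifies the noise that cannot be separated. Section 5 proves the upper and lower bounds, and Sec. 6 discusses their scope. The paper is entirely analytical.

## 2. Setup

Consider the potential $V\sin^2(k_Lx)$. We measure momentum $k$ in units of $2\hbar k_L$ and put $v=V/(16E_R)$, where $E_R$ is the recoil energy. The plane-wave amplitudes of the lowest band satisfy

$$
[k^2-\mathcal E_v(k)]\,c_v(k)=v\,[c_v(k+1)+c_v(k-1)],\qquad \sum_{m\in\mathbb Z}c_v(k+m)^2=1. \tag{1}
$$

The band energy $\mathcal E_v$ has period one. For $v>0$, the Perron–Frobenius theorem shows that this eigenvalue is simple and that we can take $c_v>0$.

We make three assumptions.

1. Before release, the atoms occupy the lowest band along $x$. Their state, including transverse motion, is otherwise arbitrary.
2. Release is sudden, and ballistic far-field expansion maps the momentum $k_i$ to the detected coordinate $y_i=k_i+a$. Except in Sec. 5.4, the detector records individual atoms.
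3. In each shot, the displacement and depth $\theta=(a,v)$ lie in a known rectangle $\Theta=[-A,A]\times[v_1,v_2]$, with $A>0$ and $0<v_1<v_2$.

An *experiment* is any joint distribution of $\theta$ and the state, sampled independently in each shot. We condition on the detected atom number $N$.

Write $q_i=k_i \bmod 1$ for the true quasimomenta and $u_i=y_i\bmod 1$ for the observed ones. The sum $\rho_r=\sum_i e^{2\pi i r q_i}$ is the measured value of the hopping operator $\sum_j\hat a_j^\dagger\hat a_{j+r}$. Our targets are the expectations of

$$
O(q)=\prod_{l=1}^{p}\frac{\rho_{r_l}}N,\qquad R=\sum_l r_l,\qquad \omega=2\pi R. \tag{2}
$$

These are the Fourier coefficients of all moments of the quasimomentum distribution. For a cloud occupying $L$ sites, the full covariance involves $|R|<2L$. Since

$$
O(q)=O(u)\,e^{-i\omega a}, \tag{3}
$$

it suffices to estimate $e^{-i\omega a}$ in each shot. No correction is needed for $R=0$, and by conjugation we may take $R>0$.

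Below, $C$ and $c$ denote positive constants that may change between occurrences. They depend only on $\Theta$ unless a subscript or the statement of a result says otherwise.

## 3. Methods of data analysis

### 3.1 Statistics of the diffraction orders

Put $c_\theta(y)=c_v(y-a)$ and $W_\theta=c_\theta^2$.

**Lemma 1.** *Given $\theta$, all $u_i$ and all transverse coordinates, the $y_i$ are independent. Each takes the value $u_i+m$ with probability $W_\theta(u_i+m)$.*

*Proof.* A lowest-band wave function has the form $\Phi(q_1,z_1;\dots;q_N,z_N)\prod_i c_v(k_i)$, where $z_i$ denotes the transverse variables. Transverse evolution changes only $\Phi$. Take the squared modulus and use the normalization in (1). Mixed states follow by averaging. ∎

The quantum metric [15] in the coordinates $(a,v)$, and the Fisher information of one diffraction order, are

$$
g_u(\theta)=\sum_m(\nabla c_\theta\nabla c_\theta^{T})(u+m),\qquad
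I_u(\theta)=\sum_m\frac{\nabla W_\theta\nabla W_\theta^T}{W_\theta}(u+m)=4g_u(\theta).
$$

**Lemma 2.**

*(i) The functions $\alpha\mapsto c_\alpha(y)$ are holomorphic on a common complex neighborhood of $\Theta$. For $\alpha$ in this neighborhood and $\theta\in\Theta$,*

$$
|c_\alpha(y)|\le \frac{C^{1+|y|}}{(\lfloor|y|\rfloor!)^2},\qquad
c_\theta(y)\ge\frac{C^{-1-|y|}}{(\lfloor|y|\rfloor!)^2}. \tag{4}
$$

*(ii) For each $u$, the restriction of $W_\theta$ to $u+\mathbb Z$ determines $\theta$.*

*(iii) The eigenvalues of $I_u(\theta)$ and of $B_u(\theta)=\sum_m(\nabla W_\theta\nabla W_\theta^T)(u+m)$ lie in $[c,C]$.*

*Proof.* (i) For $u\in[0,1]$, Eq. (1) defines an analytic family of operators on $\ell^2(\mathbb Z)$ with compact resolvent. A simple isolated eigenvalue and its eigenvector continue holomorphically [16]. By compactness, the neighborhood and the bounds on the eigenvalue and eigenvector are uniform.

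Let $t_m=\sup_{j\ge m}|c_\alpha(u+j)|$. For large $m$, Eq. (1) gives $t_m\le Ct_{m-1}/m^2$. Iterating this, and its analogue for negative orders, gives the upper bound.

Normalization then forces $c_\theta(u+m)\ge c$ for some $|m|\le C$. Positivity and (1) give $c_\theta(y)\ge c_\theta(y\pm1)/[C(1+y^2)]$. Iterating outward gives the lower bound.

(ii) On $u+\mathbb Z$ we have

$$
\frac{c_\theta(y+1)+c_\theta(y-1)}{c_\theta(y)}=\frac{y^2}{v}-\frac{2ay}{v}+\text{const}.
$$

The first two coefficients determine $v$ and $a$.

(iii) Suppose a directional derivative of $W_\theta$ vanishes on $u+\mathbb Z$. The same derivative of $1/v$ and of $a/v$ must then vanish, so the direction is zero. Both matrices are therefore positive definite. Continuity and compactness make the bounds uniform. ∎

By (4) and Cauchy's estimate, the score $\psi_b=\nabla W_b/W_b$ obeys $|\psi_b(y)|\le C^{1+|y|}$ for $b\in\Theta$. All sums over diffraction orders below thus converge uniformly, together with their derivatives.

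Define

$$
\sigma^2=\Big[\Big(\sum_{i=1}^N I_{u_i}(\theta)\Big)^{-1}\Big]_{aa},\qquad
\chi=\max_{u,\theta}\,[g_u(\theta)^{-1}]_{aa}. \tag{5}
$$

We have $x^Tg_ux\ge x_a^2/\chi$ for every real vector $x$. Summing over atoms gives $\sigma^2\le\chi/(4N)$.

### 3.2 Protocol

The protocol has three parameters: a small fraction $\beta$, a small radius $\delta$ and a large block size $n$.

***Form blocks.*** Let $K_0=\lfloor N/n\rfloor$. Sort the atoms by $u_i$ and deal the first $nK_0$ cyclically into $K_0$ blocks. Reserve $\lceil\beta K_0\rceil$ blocks for a pilot estimate. Number the others $1,\dots,K$, and put $K_1=K-\lceil\beta K_0\rceil$ and $\vartheta=\omega/K_1$.

***Locate the envelope.*** Over a sufficiently fine fixed grid in $\Theta$, let $b$ maximize the sum over pilot atoms of

$$
\ell_\alpha(y)=2W_\alpha(y)-\sum_mW_\alpha(y+m)^2.
$$

***Construct residuals.*** For each remaining block, define

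$$
Z_j(\alpha)=J_j^{-1}\sum_{i\in j}\Big[\psi_b(y_i)-\sum_m\psi_b(u_i+m)W_\alpha(u_i+m)\Big],\qquad J_j=\sum_{i\in j}I_{u_i}(b). \tag{6}
$$

***Accumulate the phase.*** Put $Df(\alpha)=\int_0^1\nabla f(b+t(\alpha-b))\,dt$. Let $U_j(\alpha)=e^{-i\vartheta\alpha_a}$ for $j\le K_1$, and $U_j=1$ afterwards. Starting from $f_0=1$, iterate

$$
\varphi_j=U_jf_{j-1},\qquad f_j=\varphi_j+Z_j\cdot D\varphi_j. \tag{7}
$$

***Average over shots.*** Set $F=f_K(b)$ and average $O(u)F$.

The added term in (7) has mean zero at the unknown true value $\theta$. It also cancels most of the dependence on $\alpha$, so that $f_K$ can be evaluated at $b$ instead. Each step lowers Taylor degrees by at most one, so computing $F$ requires only the Taylor coefficients at $b$ through degree $K$.

### 3.3 Error propagation

Write $f(b+x)=\sum_kT_k(x,\dots,x)$ with symmetric multilinear forms $T_k$, and let $|T_k|$ be the Euclidean operator norm. For scalar or vector functions, define

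$$
\|f\|=\sum_{k\ge0}\delta^k|T_k|,\qquad [f]=\sum_{k\ge1}\delta^{k-1}|T_k|.
$$

The norm is submultiplicative. For scalar $f$ we have $\|Df\|=[f]$ and $(\alpha-b)\cdot Df=f-f(b)$. If $|\theta-b|\le\delta$, then $|Df(\theta)|\le[f]$ and $|f(\theta)-f(b)|\le\delta[f]$.

**Lemma 3.** *Let $|\theta-b|\le\delta\le1/4$, $0<\vartheta\le1$, $0<\kappa<1$ and $2\kappa\vartheta\le1-\kappa$. Suppose that the $Z_j$ are independent, that $Z_j(\theta)$ is real, and that*

$$
\mathbb EZ_j(\theta)=0,\qquad \operatorname{Cov}Z_j(\theta)\preceq\Gamma,\qquad \mathbb E\|\alpha-b+Z_j\|^2\le\kappa^2\delta^2.
$$

*Put $\eta=\delta+5\kappa/(1-\kappa)$ and $M^2=\exp\big[K\vartheta^2(\Gamma_{aa}^{1/2}+\eta|\Gamma|^{1/2})^2\big]$. Then*

$$
|\mathbb EF-e^{-i\omega a}|\le\kappa^{K-K_1}M,\qquad
\mathbb E|F-e^{-i\omega a}|^2\le M^2-1+3\kappa^{K-K_1}M^2. \tag{8}
$$

*Proof.* Let $M_j^2=\mathbb E|f_j(\theta)|^2$ and $A_j^2=\mathbb E([f_j]^2)$. Independence and $\mathbb EZ_j(\theta)=0$ give

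$$
\mathbb Ef_K(\theta)=e^{-i\omega a},\qquad M_j^2=M_{j-1}^2+\mathbb E|Z_j(\theta)\cdot D\varphi_j(\theta)|^2. \tag{9}
$$

Rewrite (7) as

$$
f_j=\varphi_j(b)+(\alpha-b+Z_j)\cdot D\varphi_j. \tag{10}
$$

It follows that $A_j^2\le\kappa^2\mathbb E([\varphi_j]^2)$.

For $j\le K_1$, put $\vartheta'=[U_j]=(e^{\vartheta\delta}-1)/\delta\le(1+\delta)\vartheta$. Decomposing $\varphi_j=U_jf_{j-1}(b)+U_j(f_{j-1}-f_{j-1}(b))$ gives

$$
[\varphi_j]\le\vartheta'|f_{j-1}(\theta)|+(1+2\delta\vartheta')[f_{j-1}],
$$

$$
|D\varphi_j(\theta)-f_{j-1}(\theta)\nabla U_j(b)|\le(\vartheta'-\vartheta)|f_{j-1}(\theta)|+(1+2\delta\vartheta')[f_{j-1}]. \tag{11}
$$

Both inequalities also hold when $U_j=1$.

The hypotheses imply $\kappa(1+2\delta\vartheta')\le(1+\kappa)/2$. Since $A_0=0$ and $M_j$ is nondecreasing, induction gives

$$
A_j\le\frac{2\kappa}{1-\kappa}\,\vartheta'M_j.
$$

The right side of (11) therefore has root mean square at most $\eta\vartheta M_{j-1}$. The vector $\nabla U_j(b)$ points along the $a$ axis and has length at most $\vartheta$. Equation (9) now yields

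$$
M_j^2\le M_{j-1}^2\big[1+\vartheta^2(\Gamma_{aa}^{1/2}+\eta|\Gamma|^{1/2})^2\big],
$$

so $M_K\le M$.

For $j>K_1$ we have $A_j\le\kappa A_{j-1}$. Hence $F-f_K(\theta)$ has root mean square at most $\delta A_K\le\kappa^{K-K_1}M$. Since $f_K(\theta)$ is unbiased with variance $M_K^2-1$, Eq. (8) follows. ∎

## 4. Noise analysis in the absence of OL

Without a lattice, every momentum wave function is allowed. A displacement of the image can be absorbed into a boost of the state, so no analysis can distinguish the two. The same holds for the transverse directions of a one-dimensional OL.

The obstruction persists for noise acting inside the lowest band. Fix $\theta$ and $N$, and let $P(q,z)$ be the joint density of any mixture of bosonic states. The single pure state $\Phi=\sqrt P$ gives exactly the same images, by Lemma 1. Fluctuations of tilt, peak width or in-band temperature therefore cannot be certified as technical from these images alone.

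We accordingly count all such fluctuations as part of the state. Correlators with $R=0$ are unaffected by a uniform phase gradient in any case.

## 5. Noise analysis in OL

### 5.1 Bias and variance of the protocol

**Theorem 1.** *For every $\varepsilon>0$ there are protocol parameters and constants $c,N_0>0$, depending only on $\varepsilon$ and $\Theta$, with the following property. For $N\ge N_0$, $1\le R\le cN$, and all $\theta$ and $u_1,\dots,u_N$,*

$$
\big|\mathbb E(F\mid\theta,u)-e^{-i\omega a}\big|\le e^{-cN},\qquad
\mathbb E\big(|F-e^{-i\omega a}|^2\mid\theta,u\big)\le e^{(1+\varepsilon)\omega^2\sigma^2}-1.
$$

*In particular, $|\mathbb E[O(u)F]-\mathbb EO(q)|\le e^{-cN}$ in every experiment, for every order $p$.*

*Proof.* Condition on $\theta$ and $u$ throughout.

*Pilot.* For each atom,

$$
\mathbb E(\ell_\theta-\ell_\alpha)=\sum_m(W_\theta-W_\alpha)^2(u_i+m).
$$

By Lemma 2(ii) and compactness, this is at least some $2\gamma_\delta>0$ when $|\alpha-\theta|\ge\delta^2$. For a fine enough grid, it is at most $\gamma_\delta$ at the grid point nearest $\theta$. Since $\ell_\alpha$ is bounded, Hoeffding's inequality and a union bound give

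$$
\Pr(|b-\theta|>\delta^2)\le C_\delta e^{-c_\delta\beta nK_0}. \tag{12}
$$

Given the pilot data, the $Z_j$ are independent and $\mathbb EZ_j(\theta)=0$.

*Accurate pilot.* Suppose $|b-\theta|\le\delta^2$. The inner sum in (6) vanishes at $\alpha=b$, and its Jacobian there is $I_{u_i}(b)$. Thus $\alpha-b+Z_j$ has no linear term. For small $\delta$, Cauchy's estimates give

$$
\|\alpha-b+Z_j\|\le|Z_j(b)|+C\delta^2,\qquad \mathbb E|Z_j(b)|^2\le C(|b-\theta|^2+1/n). \tag{13}
$$

We can therefore take $\kappa=C[\delta+1/(\delta\sqrt n)]$.

The function $u\mapsto I_u$ is Lipschitz on $[0,1]$, and the sorted points of any two blocks interlace. Their sums of $I_{u_i}$ consequently differ by at most $C$. Put $\bar I=N^{-1}\sum_iI_{u_i}(\theta)$. For $N\ge n^2$, both $J_j$ and the covariance of $\sum_{i\in j}\psi_b(y_i)$ equal $n[\bar I+O(\delta^2+1/n)]$. We can therefore take

$$
\Gamma=n^{-1}\big[\bar I^{-1}+C(\delta^2+1/n)\mathbb 1\big].
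$$

Lemma 3 applies if $\kappa\le1/3$ and $\omega\le K_1$. The latter holds for $R\le cN$ with suitably small $c$. For large $N$ we have $K/(nK_1^2)=(1+O(\beta))/N$. Also $(\bar I^{-1})_{aa}=N\sigma^2$ is bounded above and below. Hence

$$
\ln M^2\le[1+C(\beta+\delta+\kappa+1/n)]\,\omega^2\sigma^2.
$$

Choose $\beta$ and $\delta$ small, and then $n$ large, so that the bracket is at most $1+\varepsilon/2$.

Since $\vartheta\le1$, we also have $\ln M^2\le CK_0/n$. Thus $\kappa^{K-K_1}M^2\le3^{-\beta K_0}e^{CK_0/n}$. This is exponentially small in $N$ once the fixed number $n$ is large enough.

*Inaccurate pilot.* The bounds (13) hold for every $b\in\Theta$. Together with (10), they give $\mathbb E(|F|^2\mid\text{pilot})\le C_\delta^{K_0}$, with $C_\delta$ independent of $n$. By (12), this event contributes an exponentially small amount to both moments for large enough $n$.

Finally, $\omega^2\sigma^2\ge c/N$. The exponentially small terms in the mean squared error are therefore absorbed on replacing $\varepsilon/2$ by $\varepsilon$. The last claim follows from (3) and $|O|\le1$. ∎

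### 5.2 Optimal number of shots

Let $S(O)$ be the smallest number of images from which some estimator finds $\mathbb EO(q)$ to within $1/4$, with probability at least $2/3$, in every $N$-atom experiment. The estimator may process all images jointly.

**Theorem 2.** *In the range of Theorem 1, $S(O)\le C\exp[(1+\varepsilon)\pi^2\chi R^2/N]$. For bosons, along any sequence of correlators (2) with $R^2/N\to\infty$ and $R/N\to0$,*

$$
\ln S(O)=(1+o(1))\,\frac{\pi^2\chi R^2}{N}. \tag{14}
$$

*The lower bound holds even if the distribution of $\theta$ is given to the observer and $\theta$ is independent of the quasimomenta.*

*Proof.* The upper bound follows from Theorem 1, the inequality $\sigma^2\le\chi/(4N)$ and Chebyshev's inequality. For the lower bound we use two oscillating alternatives, as is customary in deconvolution theory [17]. Constants in the rest of this proof may depend on $\varepsilon$.

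*Two experiments.* Fix a small $\varepsilon>0$. Choose $q_0$ and $v_0\in(v_1,v_2)$ such that $g=g_{q_0}(0,v_0)$ has $\chi_0=(g^{-1})_{aa}>\chi-\varepsilon$. The vector $e=g^{-1}(1,0)^T/\chi_0=(1,e_v)^T$ satisfies $4e^Tge=4/\chi_0=:I_0$.

Let the coordinates of $\xi=(x,a,v-v_0)$ be independent centered Gaussians of variance $1/(\varepsilon N)$, truncated to a fixed small cube on which $\theta\in\Theta$. In experiment $\pm$, multiply the density of $x$ by $1\pm\sin\omega x$. This preserves normalization and leaves the distribution of $\theta$ unchanged.

Given $x$, prepare a condensate with $q_i=q_0+x+\zeta_i$. Here the $\zeta_i$ are independent and uniform on $[-\Delta,\Delta]$, with $\Delta=1/(N\sum_l|r_l|)$. Then $O(q)=e^{i\omega(q_0+x)}+O(1/N)$.

The two target values differ in modulus by $2\mathbb E\sin^2\omega x+o(1)$, which tends to $1$ because $\omega^2/N\to\infty$. A successful estimator therefore distinguishes the two experiments with probability at least $2/3$.

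*Distance between their images.* Write $\xi=\xi_\perp+td$, with $d=(-1,1,e_v)$ and $\xi_\perp\perp d$. The observed $u_i=q_0+x+a+\zeta_i$ do not depend on $t$. Before truncation, $t$ is independent of $\xi_\perp$ and has a Gaussian density $w$ of variance $1/(\varepsilon N|d|^2)$.

Reveal $\xi_\perp$ and all $\zeta_i$ to the observer, which can only help. The conditional likelihood is then $L_t(y)=\prod_iW_{\theta(t)}(y_i)$. Write the two densities of the enlarged data as $P\pm Q$, so that $|Q|\le P$.

Choose a small fixed $l$ such that the cylinder $|t|,|\xi_\perp|\le l$ lies in the cube. Its complement has probability $O(e^{-cN})$. The contribution of the cylinder to $Q$ is

$$
\nu\,\operatorname{Im}\Big[e^{i\omega x_\perp}\int_{-l}^{l}e^{-i\omega t}w(t)L_t(y)\,dt\Big].
$$

Here $\nu$ is the untruncated density of the revealed variables divided by the probability of the cube. Its total mass is at most $2$ for large $N$. For $|\xi_\perp|\le l$, we also have $P\ge\nu\int_{-l}^lwL_t\,dt$.

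Move the contour to $\operatorname{Im}t=-h$, where $h=\omega/(NI_0)\to0$. By (4), the sum below is bounded and holomorphic for small complex $h$, and it is even in $h$. Using $\sum_mW=1$, we obtain

$$
\sum_m\frac{W_{\theta(t+ih)}W_{\theta(t-ih)}}{W_{\theta(t)}}(u_i+m)=1+h^2e^TI_{u_i}(\theta(t))e+O(h^4).
$$

For small $l$ and large $N$, it follows that

$$
\sum_y\frac{|L_{t-ih}(y)|^2}{L_t(y)}\le e^{Nh^2(I_0+\varepsilon)}. \tag{15}
$$

Let $Q_1$ be the contribution of the shifted horizontal segment. We have $|w(t-ih)|=w(t)e^{\varepsilon N|d|^2h^2/2}$. The Cauchy–Schwarz inequality in $t$ and (15) give

$$
\int\frac{Q_1^2}{P}\le2\exp\big[-2\omega h+Nh^2(I_0+\varepsilon+\varepsilon|d|^2)\big]
=2\exp\Big[-\frac{\omega^2}{NI_0}\Big(1-\frac{\varepsilon(1+|d|^2)}{I_0}\Big)\Big]. \tag{16}
$$

On the vertical segments, $|e^{-i\omega t}|\le1$ and $|w|=O(e^{-cN})$. There (15) and Cauchy–Schwarz give $\sum_y|L|\le e^{o(N)}$. Thus $Q_2=Q-Q_1$ satisfies $\int|Q_2|=O(e^{-cN})$.

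By considering which of $|Q_1|$ and $|Q_2|$ is larger, we find $Q^2/P\le4Q_1^2/P+2|Q_2|$. The squared Hellinger distance therefore obeys

$$
H^2=\int\big(\sqrt{P+Q}-\sqrt{P-Q}\big)^2\le2\int\frac{Q^2}P\le8\int\frac{Q_1^2}P+O(e^{-cN}).
$$

The total variation distance for $S$ shots is at most $\sqrt{SH^2}$, and it must be at least $1/3$. Now insert (16). We have $\omega^2/(NI_0)=\pi^2\chi_0R^2/N=o(N)$, so the term $e^{-cN}$ is negligible. Since $|d|$ and $1/I_0$ are bounded independently of $\varepsilon$, letting $\varepsilon\to0$ proves (14). ∎

### 5.3 Comparison with image cleaning

Recentering, projection on a fixed PCA basis and a trained denoiser all produce one corrected image per shot. The mean and variance of an observable are then computed from the same corrected values $Y$. The next result limits all such rules.

Let the maximum in (5) be attained at $u=q_0$ and $\theta=(0,v_0)$. Put $T=N^{-1}\sum_i\sin2\pi(q_i-q_0)$. For independent atoms, $\operatorname{Var}T\le1/N$.

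**Theorem 3.** *Let $Y$ be the real outcome of any quantum measurement on one released cloud. Suppose that $|\mathbb EY-\mathbb ET|=o(N^{-1/2})$ uniformly over pure condensates and fixed $\theta\in\Theta$. Then, with the supremum over the same experiments,*

$$
\liminf_{N\to\infty}N\sup\,(\operatorname{Var}Y-\operatorname{Var}T)\ge\pi^2\chi.
$$

*Proof.* We use a known overlap inequality [18], whose proof is short. After a Naimark dilation, $Y$ is a self-adjoint operator. Let $\Psi,\Psi'$ give means $\mu,\mu'$ and standard deviations $s,s'$, and let $|\langle\Psi|\Psi'\rangle|=\cos\gamma$. Then

$$
(\mu-\mu')\langle\Psi|\Psi'\rangle=\langle\Psi|(Y-\mu')\Psi'\rangle-\langle(Y-\mu)\Psi|\Psi'\rangle.
$$

Each centered vector is orthogonal to its own state, so $|\mu-\mu'|\le(s+s')\tan\gamma$.

Define $e$ as in Sec. 5.2. Put $\theta'=\theta\pm\tau e/\sqrt N$ with $\tau>0$, choosing the sign so that $\theta'\in\Theta$. Take condensates with detected amplitudes $\phi(u)c_\theta(y)$ and $\phi(u)c_{\theta'}(y)$, where $\phi$ is supported within $1/N$ of $q_0$.

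Both have $\operatorname{Var}T=O(N^{-2})$, and $\sqrt N|\mu-\mu'|\to2\pi\tau$. The one-atom overlap is $1-\tau^2/(2\chi N)+o(1/N)$, so $\cos\gamma\to e^{-\tau^2/(2\chi)}$. Hence

$$
\liminf N\max(s^2,s'^2)\ge\frac{\pi^2\tau^2}{e^{\tau^2/\chi}-1}.
$$

Let $\tau\to0$. ∎

Theorem 1 with $R=1$ estimates $T$ with added variance at most $(1+\varepsilon+o(1))\pi^2\chi/N$. Its worst-case cost is thus optimal among all single-shot quantum measurements, up to the arbitrary factor $1+\varepsilon$.

Our protocol nevertheless recovers $\operatorname{Var}T$ with systematic error $O(e^{-cN})$. It does so by estimating $T^2$ separately, through the harmonics $R=0,\pm2$, rather than by squaring an estimate of $T$.

### 5.4 Absorption images

Divide an image into stripes parallel to the lattice axis. We model the integral of a bounded function $\phi$ over stripe $j$ by

$$
X_j[\phi]=\sum_{i\in j}\phi(y_i)+\Xi_j[\phi].
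$$

The camera noise $\Xi_j$ is a random signed measure. Given $\theta$ and the atoms, assume that the $\Xi_j$ are independent, and that the law of each depends only on $\theta$ and the atoms in its own stripe. Assume also that

$$
\mathbb Ee^{\Xi_j[\phi]}\le \exp\big(\Lambda n\sup|\phi|^2\big)
$$

for all bounded real $\phi$, with a known $\Lambda\ge1$. This implies that the noise has mean zero. Its distribution is otherwise unknown.

**Theorem 4.** *There are $n_0,c,C>0$, depending only on $\Theta$ and $\Lambda$, with the following property. Suppose that $3K'$ stripes each contain between $n$ and $\Lambda n$ atoms, with $n\ge n_0$, and that $1\le R\le cK'$. Then there is a statistic $F$ of these stripes such that, conditionally on $\theta$, $u$ and the transverse coordinates,*

$$
|\mathbb EF-e^{-i\omega a}|\le Ce^{-cK'},\qquad
\mathbb E|F-e^{-i\omega a}|^2\le e^{CR^2/(nK')}-1+Ce^{-cK'}.
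$$

*Proof.* Obtain $b$ by maximizing $\sum_jX_j[\ell_\alpha]$ on $K'$ stripes. The exponential moment bound gives (12), with exponent $c_\delta nK'$. On the other stripes run (7), with $K=2K'$, $K_1=K'$ and

$$
Z_j(\alpha)=\frac\lambda nX_j\Big[\nabla W_b(y)-\sum_m\nabla W_b(y+m)W_\alpha(y+m)\Big].
$$

Again $\mathbb EZ_j(\theta)=0$, and we can take $|\Gamma|\le C/n$.

The atomic part of $\alpha-b+Z_j$ has linear coefficient $\mathbb 1-(\lambda/n)\sum_{i\in j}B_{u_i}(b)$. By Lemma 2(iii), a small fixed $\lambda$ makes its norm at most $1-2c_1$, with $c_1>0$. For an accurate pilot, the other atomic terms have root mean square norm $O(\delta^2+n^{-1/2})$.

The $k$th Taylor coefficient of the camera term has $2^{k+1}$ entries. By Cauchy's estimates, each has root mean square at most $C^{k+1}n^{-1/2}$. For small $\delta$, the camera term therefore adds $O(n^{-1/2})$ to the norm.

Lemma 3 now applies with $\kappa=1-c_1$, for small $\delta$, large $n$ and small $R/K'$. The factor $\kappa^{K'}M^2$ and the inaccurate pilot are bounded exactly as in Theorem 1. ∎

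To correct a $p$-point correlator, expand it into products $\prod_lX_{j_l}[e^{2\pi i r_ly}]$. Multiply each product by an $F$ built from other stripes, which is possible with $3K'+p$ suitably filled stripes. By conditional independence, its mean is that of the product in a perfectly recentered image, up to $Ce^{-cK'}$ times its mean modulus. Additive camera noise in same-stripe products remains and must be subtracted separately [8].

### 5.5 Variation with OL depth

The following estimates use the harmonic approximation and play no part in the proofs. In a deep lattice, $W$ is nearly Gaussian with variance $\sqrt{V/E_R}/8$. This gives $\chi\approx\frac12\sqrt{V/E_R}$, so the cost exponent grows slowly with depth.

For $V=15E_R$ and $N=2\times10^5$, as in [4], we obtain $\pi^2\chi\approx19$. The variance error in Theorem 3 is then about $19/N$, while the exponent in Theorem 2 is about $(R/100)^2$.

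For comparison, direct deconvolution of Gaussian jitter of width $\tau$ multiplies the second moment of an estimator by $e^{\omega^2\tau^2}$, whatever the atom number. One Brillouin zone covers about 49 pixels in [4]. For a hypothetical jitter of one pixel and $R=50$, this factor is about $e^{41}$. The corresponding leading factor in Theorem 1 is about $e^{0.24}$.

## 6. Summary and final remarks

The results assume a known sinusoidal lattice shape, lowest-band occupation and ballistic far-field expansion. Optical blur, collisions during flight and interaction-induced changes of the band lie outside the model and would add systematic errors. The constants $c$ and $N_0$ have not been optimized or evaluated. The sharp exponent (14) concerns TOF images, whereas Theorem 3 covers arbitrary measurements on one cloud.

Within this model, position and depth noise can be removed without knowledge of the many-body state or the noise distribution. The systematic error in a variance falls from order $1/N$, which fixed image-cleaning rules cannot avoid without distorting the mean, to $e^{-cN}$. Harmonics up to order $\sqrt N$ cost only a bounded statistical overhead. Beyond that scale, and for $R\ll N$, the quantum metric fixes the optimal exponential cost.

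## References

1. E. Altman, E. Demler and M. D. Lukin, Phys. Rev. A **70**, 013603 (2004).
2. S. Fölling et al., Nature **434**, 481 (2005).
3. A. Tenart et al., "Observation of pairs of atoms at opposite momenta in an equilibrium interacting Bose gas," arXiv:2105.05664.
4. S. Cao, P. Tang, X. Guo, X. Chen, W. Zhang and X. Zhou, "Extraction and identification of noise patterns for ultracold atoms in an optical lattice," arXiv:1807.04532.
5. S. R. Segal et al., "Revealing buried information: Statistical processing techniques for ultracold gas image analysis," arXiv:0905.1979.
6. R. Dubessy et al., "Imaging the collective excitations of an ultracold gas using statistical correlations," arXiv:1410.1675.
7. B. Fang et al., "Momentum-space correlations of a one-dimensional Bose gas," arXiv:1505.04675.
8. B. Saalfrank, Y. Spahn, C.-T. Ho, I. A. Yu and T. Peters, "Correcting for additive noise and fluctuations in correlation functions," arXiv:2612.18120.
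9. I. Bloch, J. Dalibard and W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).
10. H. Cayla et al., "Single-atom-resolved probing of lattice gases in momentum space," arXiv:1710.08392.
11. J. Neyman and E. L. Scott, Econometrica **16**, 1 (1948).
12. L. Mackey, V. Syrgkanis and I. Zadik, "Orthogonal machine learning: Power and limitations," Proc. ICML (2018).
13. S. Bonhomme, K. Jochmans and M. Weidner, arXiv:2412.10304; S. Bonhomme, K. Jochmans, W. K. Newey and M. Weidner, arXiv:2605.10842.
14. J. Beyhum, G. Dhaene, C. Pakel and M. Weidner, "Approximate operator inversion for average effects in nonlinear panel models," arXiv:2605.05037.
15. J. P. Provost and G. Vallée, Commun. Math. Phys. **76**, 289 (1980). For its relation to Fisher information, see S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
16. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. VII.
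17. J. Fan, Ann. Statist. **19**, 1257 (1991).
18. G. N. Fleming, "Uses of a quantum master inequality," arXiv:physics/0106077.
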